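\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bk}{\mathbf k}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\K}{\mathcal K}
\newcommand{\st}{\operatorname{st}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\title{Minimax optimal LASSO-type estimation\\ for spherical autoregressive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a LASSO-type estimator, with data-driven penalties, for the kernels of a Gaussian spherical autoregression. It satisfies oracle inequalities in $L^2$ and $L^\infty$ which involve neither the noise spectrum nor a stability measure, and which hold arbitrarily close to unit roots. For fixed autoregressive order, we also determine the minimax rates in both norms, over sparse and over smooth kernels.
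\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

Random fields indexed by the sphere and by time are natural models for global climate records and for maps of the sky; see \cite{MP11} for the spatial theory. A tractable family, due to Caponera and Marinucci \cite{CM21}, is the spherical autoregression $\operatorname{SPHAR}(p)$,
\begin{equation}\label{eq:model}
T(x,t)=\sum_{j=1}^p\int_{\mathbb S^2}k_j(\langle x,x'\rangle)\,T(x',t-j)\,\mathrm dx'+Z(x,t),\qquad (x,t)\in\mathbb S^2\times\mathbb Z .
\end{equation}
Here $Z$ is a Gaussian spherical white noise with angular power spectrum $\{C_{\ell;Z}\}$, and the kernels $k_j\in L^2[-1,1]$ have Legendre expansions
\[
k_j(z)=\sum_{\ell\ge0}\phi_{\ell;j}\,\frac{2\ell+1}{4\pi}P_\ell(z).
\]
The problem is to estimate $\bk=(k_1,\dots,k_p)$ from the harmonic coefficients of $T$ at times $1,\dots,n$. We write $N=n-p$, and $\bk_L=(k_{1,L},\dots,k_{p,L})$ for the expansions restricted to $\ell<L$. We let $q_\ell$ be the number of non-zero entries of $\bphi_\ell=(\phi_{\ell;1},\dots,\phi_{\ell;p})$, and $q=\max_\ell q_\ell$. Finally, $\mu_{\min;\ell}$ and $\mu_{\max;\ell}$ are the extrema of $|\phi_\ell(z)|^2$ on the unit circle, where $\phi_\ell(z)=1-\sum_j\phi_{\ell;j}z^j$.

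Least squares was analysed in \cite{CM21}. When $|\phi_{\ell;j}|=O(\ell^{-\beta})$, the rates obtained there are $N^{-(2\beta-2)/(2\beta-1)}$ for the squared $L^2$ loss and $N^{-(\beta-2)/(2\beta-1)}$ for the $L^\infty$ loss. Caponera, Durastanti and Vidotto \cite{CDV21} introduced a LASSO estimator. Using the stability measure of Basu and Michailidis \cite{BM15}, they bounded its squared $L^2$ distance and its $L^\infty$ distance from $\bk_L$, with high probability, by multiples of
\begin{equation}\label{eq:old}
\frac{\log(pL)}{N}\sum_{\ell<L}\frac{\mathcal F^2}{\alpha_\ell^2}\,(2\ell+1)\,q_\ell
\qquad\text{and}\qquad
\sqrt{\frac{\log(pL)}{N}}\sum_{\ell<L}\frac{\mathcal F}{\alpha_\ell}\,(2\ell+1)\sqrt{q_\ell}.
\end{equation}
Here $\alpha_\ell=C_{\ell;Z}/(2\mu_{\max;\ell})$ and $\mathcal F\asymp\max_\ell C_{\ell;Z}\,\mu_{\max;\ell}/\mu_{\min;\ell}$. The ratio $\mathcal F/\alpha_\ell$ diverges with $\ell$, and it also diverges when a root approaches the unit circle.

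In their work on change points, Spoto, Caponera and Brutti \cite{SCB25} let the penalty depend on $\ell$ and gained a factor $\sqrt{2\ell+1}$ in the oracle inequalities. Their penalties are calibrated by the unknown quantities $C_{\ell;Z}(1+1/\mu_{\min;\ell})$, which then enter the bounds. Mas and Roche \cite{MR26} proved minimax bounds for general functional autoregressions of order one, but for the prediction loss. We know of no lower bound for the estimation of $\bk$.

The aim of this paper is to remove both the noise spectrum and the stability measure from \eqref{eq:old}, with penalties computed from the data, and to identify the optimal rates.

\subsection{Notation and main results}

The letters $c,C$ denote positive constants which may change from line to line. They are absolute unless stated otherwise. For vector-valued functions on $[-1,1]$, the $L^2$ and $L^\infty$ norms are built on the Euclidean norm. Throughout, we assume the two basic conditions of \cite{CDV21}.

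\begin{condition}[Identifiability]\label{c:id}
$C_{\ell;Z}>0$ for every $\ell\ge0$.
\end{condition}

\begin{condition}[Stationarity]\label{c:stat}
No polynomial $\phi_\ell$ has a zero in the closed unit disc.
\end{condition}

We allow $k_p=0$. We fix a known integer $d$ with $\max\{q,1\}\le d\le p$; the choice $d=p$ is always available. The only feature of the process which multiplies our bounds is
\[
v=\sup_{\ell\ge0}v_\ell,\qquad v_\ell=1+\|\bphi_\ell\|_2^2 .
\]
We shall see that $v\le4^q$ for every stationary process. Our first result, given in a sharper form in Theorem \ref{th:oracle}, is the following.

\begin{theorem}\label{th:short}
Let $L\ge1$ and $0<\delta\le1/2$. Suppose that $n\ge3p$ and $N\ge C\{d^5\log^2N+d^2\log(eL/\delta)\}$. With probability at least $1-\delta$, the estimator $\widehat\bk$ of Definition \ref{def:est} satisfies
\begin{align*}
\|\widehat\bk-\bk\|_{L^2}^2&\le C\,\frac{v\log(epL/\delta)}{N}\sum_{\ell<L}q_\ell+\|\bk-\bk_L\|_{L^2}^2,\\
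\|\widehat\bk-\bk\|_{L^\infty}&\le C\sqrt{\frac{v\log(epL/\delta)}{N}}\sum_{\ell<L}\sqrt{(2\ell+1)q_\ell}+\|\bk-\bk_L\|_{L^\infty}.
\end{align*}
\end{theorem}

To discuss optimality, we consider two families of processes satisfying Conditions \ref{c:id} and \ref{c:stat}. The \emph{sparse class} $\Theta_0(s,L)$ is defined by $\bk=\bk_L$ and $\sum_\ell q_\ell\le s$. The \emph{smooth class} $\Theta_\beta(M)$ is defined by $|\phi_{\ell;j}|\le M(1+\ell)^{-\beta}$ for all $\ell,j$. Neither class restricts the noise spectrum or the distance of the roots from the unit circle. Put
\[
\mathcal R_2(\Theta)=\inf_{\widetilde\bk}\sup_\Theta\E\|\widetilde\bk-\bk\|_{L^2}^2,\qquad
\mathcal R_\infty(\Theta)=\inf_{\widetilde\bk}\sup_\Theta\E\|\widetilde\bk-\bk\|_{L^\infty},
\]
where the infima run over all estimators.

\begin{theorem}\label{th:minimax}
For $N\ge N_0(p)$ and all $1\le s\le L$, with constants depending only on $p$,
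\[
\mathcal R_2(\Theta_0(s,L))\asymp\frac sN\log\frac{eL}s,\qquad
\mathcal R_\infty(\Theta_0(s,L))\asymp s\sqrt{\frac LN\log\Big(1+\frac L{s^2}\Big)} .
\]
For $N\ge N_0(p,\beta,M)$, with constants depending only on $p,\beta,M$,
\[
\mathcal R_2(\Theta_\beta(M))\asymp N^{-\frac{2\beta-2}{2\beta-1}}\quad(\beta>1),\qquad
\mathcal R_\infty(\Theta_\beta(M))\asymp N^{-\frac{\beta-2}{2\beta-2}}\quad(\beta>2).
\]
The lower bounds remain true if the noise spectrum is fixed and known.
\end{theorem}

Thus the $L^2$ rate of \cite{CM21} is optimal, while the $L^\infty$ rate can be improved by a power of $N$. For comparison, when $C_{\ell;Z}\asymp\ell^{-\alpha}$ the bounds \eqref{eq:old} give $N^{-(\beta-1)/(\alpha+\beta)}$ and $N^{-(\beta-2)/(2\alpha+2\beta)}$, up to logarithms. The sparse $L^\infty$ rate changes behaviour at $s=\sqrt L$, as does the rate found by Collier, Comminges and Tsybakov \cite{CCT17} for the sum of a sparse Gaussian mean.

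\begin{remark}[Limitations]
We do not claim that the sample size condition is optimal in $d$, and we do not treat $p>n/3$. The constants in Theorem \ref{th:minimax} depend on $p$. Its upper bounds use estimators tuned to the class; Corollary \ref{cor:rates} says what the single estimator $\widehat\bk$ achieves.
\end{remark}

\subsection{Plan of the paper}

Section \ref{s:setting} describes the model in the harmonic domain and recalls two concentration inequalities. Section \ref{s:est} constructs the estimator. Section \ref{s:main} states the deviation bounds, the oracle inequalities and the resulting rates. All proofs are in Section \ref{s:proofs}.

\section{General setting}\label{s:setting}

\subsection{Harmonic analysis and spherical autoregression}

Let $a_{\ell,m}(t)$, $|m|\le\ell$, be the coefficients of $T(\cdot,t)$ in the basis of real spherical harmonics. Equation \eqref{eq:model} is equivalent to
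\[
a_{\ell,m}(t)=\sum_{j=1}^p\phi_{\ell;j}\,a_{\ell,m}(t-j)+\sqrt{C_{\ell;Z}}\;\varepsilon_{\ell,m}(t),
\]
with independent standard Gaussian variables $\varepsilon_{\ell,m}(t)$; see \cite{CM21}. The stationary solution is
\[
a_{\ell,m}(t)=\sqrt{C_{\ell;Z}}\sum_{i\ge0}\psi_{\ell;i}\,\varepsilon_{\ell,m}(t-i),\qquad\text{where }\ \frac1{\phi_\ell(z)}=\sum_{i\ge0}\psi_{\ell;i}z^i .
\]
In particular, different multipoles are independent. We set
\[
\kappa=\sup_{\ell\ge0}\,v_\ell\sum_{i<N}\psi_{\ell;i}^2,\qquad D=d\log(ep\kappa).
\]

\begin{condition}[Sample size]\label{c:N}
$n\ge3p$ and $N\ge C_0\,dD^2$, where $C_0$ is a sufficiently large absolute constant.
\end{condition}

Split the multipoles below $L$ into the blocks $B_b=\{\ell<L:2^b\le\ell+1<2^{b+1}\}$, $0\le b\le\log_2L$. Then $|B_b|\le2^b$, and $2^b\le2\ell+1\le2^{b+2}$ on $B_b$. For $f\in\R^{B_b}$ let $\K_bf=\sum_{\ell\in B_b}f_\ell\frac{2\ell+1}{4\pi}P_\ell$. Orthogonality of the Legendre polynomials and $|P_\ell|\le1$ give
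\begin{equation}\label{eq:K}
\|\K_bf\|_{L^2}^2=\sum_{\ell\in B_b}\frac{2\ell+1}{8\pi^2}f_\ell^2\le2^b\|f\|_2^2,\qquad\|\K_bf\|_{L^\infty}\le2^b\|f\|_1 .
\end{equation}
The function $F(\vartheta)=\K_bf(\cos\vartheta)$ is a trigonometric polynomial of degree less than $2^{b+1}$. Bernstein's inequality $\|F'\|_\infty\le2^{b+1}\|F\|_\infty$ therefore shows that
\begin{equation}\label{eq:bern}
|F|\ge\tfrac12\|F\|_\infty\quad\text{within distance $2^{-b-2}$ of a maximum point of $|F|$.}
\end{equation}

\subsection{Concentration inequalities}

If $\varepsilon$ is a standard Gaussian vector and $Q$ is a square matrix with Frobenius norm $\|Q\|_F$, then for $\eta>0$
\begin{equation}\label{eq:chaos}
\Prob\big(|\varepsilon'Q\varepsilon-\operatorname{tr}Q|>2\|Q\|_F\sqrt\eta+2\|Q\|_\op\,\eta\big)\le2e^{-\eta};
\end{equation}
see \cite[Example 2.12]{BLM13}. We also use the self-normalised inequality \cite[Theorem 1]{APS11}. Let $\varepsilon_i$ be standard Gaussian, adapted to a filtration and independent of its past, let $Z_i$ be predictable vectors, and let $V_0$ be a fixed positive definite matrix. With probability at least $1-e^{-\eta}$, the quantities $S=\sum_i\varepsilon_iZ_i$ and $\overline V=V_0+\sum_iZ_iZ_i'$ satisfy
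\begin{equation}\label{eq:self}
S'\overline V^{-1}S\le\log(\det\overline V/\det V_0)+2\eta .
\end{equation}

\section{LASSO estimation on the sphere}\label{s:est}

For $p=1$, the estimator of \cite{CDV21} soft-thresholds least squares at a level inversely proportional to the empirical variance of the multipole. With a fixed penalty, it therefore erases any multipole of small enough variance. We apply the LASSO instead to statistics which do not change when a multipole is rescaled.

\subsection{Corrected least squares}

Let $\widetilde\bphi_\ell$ minimise
\[
\sum_{m=-\ell}^\ell\sum_{t=p+1}^n\Big(a_{\ell,m}(t)-\sum_{j=1}^pf_j\,a_{\ell,m}(t-j)\Big)^2
\]
over the vectors $f\in\R^p$ with at most $d$ non-zero entries. This is ordinary least squares if $d=p$, and a best subset search otherwise. Denote the residuals by $e_{\ell,m}(t)$. With $\nu_\ell=(n-2p)(2\ell+1)$, put
\[
R_{\ell;ij}=\frac1{\nu_\ell}\sum_{m=-\ell}^\ell\sum_{t=2p+1}^ne_{\ell,m}(t-i)\,e_{\ell,m}(t-j),\qquad0\le i,j\le p .
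\]
Note that $N(2\ell+1)/2\le\nu_\ell\le N(2\ell+1)$ when $n\ge3p$. The corrected coefficients and their estimated scale are
\begin{equation}\label{eq:y}
y_{\ell;j}=\widetilde\phi_{\ell;j}+\frac{R_{\ell;0j}-\sum_{i=1}^{j-1}\widetilde\phi_{\ell;i}R_{\ell;ij}}{R_{\ell;00}},\qquad
\widehat\sigma_\ell^2=\frac{1+\|\widetilde\bphi_\ell\|_2^2}{\nu_\ell}.
\end{equation}
This is a one-step correction in the manner of Le Cam. It exploits the first-order relation between residual autocorrelations and parameter error, which goes back to Box and Pierce \cite{BP70}.

\subsection{The estimator construction}

Write $\st_\lambda(u)=\operatorname{sign}(u)(|u|-\lambda)_+$ for soft thresholding, and $|f|_{(1)}\ge|f|_{(2)}\ge\dots$ for the ordered moduli of a vector $f$. Fix a sufficiently large absolute constant $A$, and set
\[
\lambda_{b,i}=A\Big(\max_{\ell\in B_b}\widehat\sigma_\ell\Big)\Big(\log\frac{e2^b}i+\frac1i\log\frac p\delta\Big)^{1/2},\quad1\le i\le|B_b|,\qquad\Lambda_b=2^{3b/2}\lambda_{b,1}.
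\]

\begin{definition}[Estimator]\label{def:est}
For each lag $j$ and block $b$, let $y=(y_{\ell;j})_{\ell\in B_b}$.
\begin{enumerate}
\item Let $\hat\imath$ be the largest $i$ with $|y|_{(i)}\ge3\lambda_{b,i}$, and put $\widehat\lambda=3\lambda_{b,\hat\imath}$. If there is no such $i$, put $\hat\imath=0$ and $\widehat\lambda=3\lambda_{b,1}$.
\item Compute the LASSO solution $\theta^{\rm lasso}=\operatorname{argmin}_f\{\|y-f\|_2^2+2\widehat\lambda\|f\|_1\}=\st_{\widehat\lambda}(y)$.
\item Let $\widehat\theta_{j,b}$ be the Euclidean projection of $\theta^{\rm lasso}$ on the convex set $\{f:\|\K_b(f-y)\|_{L^\infty}\le\Lambda_b\}$.
\end{enumerate}
The estimator is $\widehat\bk=(\widehat k_1,\dots,\widehat k_p)$, with $\widehat k_j=\sum_b\K_b\widehat\theta_{j,b}$.
\end{definition}

Step 1 is a variant of the false discovery rate threshold studied in \cite{ABDJ06}. Step 3 is in the spirit of Lepski's method \cite{Lep90}. It recovers coefficients which are individually below the threshold but add up coherently in $L^\infty$.

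\section{Main results}\label{s:main}

\subsection{Deviation bounds without a stability measure}

Sparsity alone controls $v$ and $\kappa$, whatever the location of the roots.

\begin{proposition}[Sparse stable polynomials]\label{p:poly}
For $|z|\le1$ we have $(1-|z|)^{q_\ell}\le|\phi_\ell(z)|\le(1+|z|)^{q_\ell}$. Consequently, for $N\ge2$,
\[
v\le4^q,\qquad\kappa\le\min\Big\{\sup_\ell\frac{\mu_{\max;\ell}}{\mu_{\min;\ell}},\ e^2(2N)^{2q}\Big\}.
\]
\end{proposition}

The proof uses Laguerre's polar derivative. Closely related coefficient bounds, in terms of the number of monomials, appear in \cite{AV19}.

\begin{remark}\label{r:N}
It follows that Condition \ref{c:N} holds for every stationary process once $n\ge3p$ and $N\ge Cd^5\log^2N$. If $\mu_{\max;\ell}/\mu_{\min;\ell}$ is bounded, $N$ of order $d^3\log^2(ep)$ suffices, together with $n\ge3p$. The requirement in \cite{CDV21} is $N\gtrsim\omega^2q\log(pL)$, and the proof there takes $\omega=54p\max_\ell\mu_{\max;\ell}/\mu_{\min;\ell}$. With this $\omega$ and $d=q$, it implies Condition \ref{c:N} up to a factor $\log(ep)$.
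\end{remark}

Define $G_{\ell;ij}$ as $R_{\ell;ij}$, with the innovations $\varepsilon_{\ell,m}$ in place of the residuals, and let
\[
\xi_{\ell;j}=G_{\ell;0j}-\sum_{i=1}^{j-1}\phi_{\ell;i}\,G_{\ell;ij},\qquad\sigma_\ell^2=\frac{v_\ell}{\nu_\ell}.
\]
The terms of $\xi_{\ell;j}$ involve distinct non-zero lags. Hence they are centred and uncorrelated, and $\xi_{\ell;j}$ is a quadratic form in the innovations whose matrix satisfies
\begin{equation}\label{eq:xi}
\|Q\|_F\le\sigma_\ell,\qquad\|Q\|_\op\le(1+\|\bphi_\ell\|_1)/\nu_\ell\le\sigma_\ell\sqrt{2d/\nu_\ell}.
\end{equation}
The next result is the core of the paper.

\begin{proposition}[Deviation bounds]\label{p:lin}
There is an absolute constant $c_0>0$ such that the following holds under Condition \ref{c:N}. For every $\ell\ge0$ and $1\le\eta\le c_0\nu_\ell/d^2$, with probability at least $1-4e^{-\eta}$, we have $|\widehat\sigma_\ell-\sigma_\ell|\le\sigma_\ell/2$ and
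\begin{equation}\label{eq:rem}
\max_{j\le p}|y_{\ell;j}-\phi_{\ell;j}-\xi_{\ell;j}|\le C\sigma_\ell\sqrt{\frac\eta{2\ell+1}\Big(1+\frac{d^2\eta}N\Big)} .
\end{equation}
Moreover, for each $j$ and the same $\eta$,
\begin{equation}\label{eq:subg}
\Prob\big(|y_{\ell;j}-\phi_{\ell;j}|>C\sigma_\ell\sqrt\eta\big)\le6e^{-\eta}.
\end{equation}
\end{proposition}

That mixing can be avoided in linear system identification was shown by Simchowitz et al.\ \cite{SMTJR18}. Here we need coordinatewise bounds with a centred leading term. They come from an exact filtering identity, \eqref{eq:identity} below, so the sample covariance matrix is never required to concentrate.

\subsection{Bounds for thresholding and Legendre sums}

The first bound is deterministic.

\begin{proposition}[Thresholding]\label{p:thr}
Let $y=\theta+\zeta\in\R^m$. Let $\lambda_1\ge\dots\ge\lambda_m>0$ satisfy, for every $i$,
\[
\lambda_{\lceil i/2\rceil}\le2\lambda_i,\qquad\sum_{k\le i}|\zeta|_{(k)}^2\le i\lambda_i^2 .
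\]
If $\theta^{\rm lasso}$ is obtained from $y$ and $(\lambda_i)$ by Steps 1 and 2 of Definition \ref{def:est}, then
\[
\|\theta^{\rm lasso}-\theta\|_r^r\le C\sum_{i\le m}\min\{|\theta|_{(i)},\lambda_i\}^r,\qquad r=1,2 .
\]
\end{proposition}

The second explains why no logarithm appears in the smooth $L^\infty$ rate.

\begin{proposition}[Random Legendre sums]\label{p:leg}
If the variables $g_\ell$, $\ell\in B_b$, are independent and centred, then
\[
\E\Big\|\sum_{\ell\in B_b}g_\ell P_\ell\Big\|_{L^\infty}\le C\Big(\sum_{\ell\in B_b}\E g_\ell^2\Big)^{1/2}.
\]
\end{proposition}

\subsection{Oracle inequalities}

\begin{theorem}\label{th:oracle}
Let $0<\delta\le1/2$. Assume Condition \ref{c:N} and $N\ge C_0d^2\log(eL/\delta)$. With probability at least $1-\delta$, simultaneously for all $j\le p$ and all $S\subset\{0,\dots,L-1\}$,
\begin{align}
\|\widehat k_j-k_{j,L}\|_{L^2}^2&\le C\sum_{\ell<L,\ \ell\notin S}(2\ell+1)\phi_{\ell;j}^2+\frac{Cv}N\Big[|S|\log\frac{eL_S}{|S|}+\min\{|S|,\log^2(eL_S)\}\log\frac p\delta\Big],\label{eq:o2}\\
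\|\widehat k_j-k_{j,L}\|_{L^\infty}&\le C\sum_{\ell<L,\ \ell\notin S}(2\ell+1)|\phi_{\ell;j}|+C\sqrt{\frac{v\log(epL_S/\delta)}N}\,\min\Big\{L_S,\sum_{\ell\in S}\sqrt{2\ell+1}\Big\}.\label{eq:oinf}
\end{align}
Here $L_S=1+\max S$, and the last terms are zero if $S$ is empty.
\end{theorem}

\paragraph{Rates of convergence.}
Since $S$ is arbitrary, one estimator adapts to both sparsity and smoothness.

\begin{corollary}\label{cor:rates}
Take $d=p$, and let the constants depend on $p$ and, in (i), on $\beta$ and $M$.
\begin{enumerate}
\item[(i)] Let $L=N$ and $\delta=1/N$, with $N$ large. For every process in $\Theta_\beta(M)$, with probability at least $1-1/N$,
\[
\|\widehat\bk-\bk\|_{L^2}^2\le CN^{-\frac{2\beta-2}{2\beta-1}}\quad(\beta>1),\qquad
\|\widehat\bk-\bk\|_{L^\infty}\le C\Big(\frac{\log N}N\Big)^{\frac{\beta-2}{2\beta-2}}\quad(\beta>2).
\]
At this confidence level the logarithm is necessary: no estimator satisfies the second bound throughout $\Theta_\beta(M)$ with a sufficiently small constant.
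\item[(ii)] Let $1\le s\le L$ and $N\ge C\log(eL/\delta)$. For every process in $\Theta_0(s,L)$, with probability at least $1-\delta$,
\[
\|\widehat\bk-\bk\|_{L^2}^2\le\frac{Cs}N\log\frac{eL}{s\delta},\qquad
\|\widehat\bk-\bk\|_{L^\infty}\le C\min\{L,s\sqrt L\}\sqrt{\frac{\log(eL/\delta)}N}.
\]
\end{enumerate}
\end{corollary}

For fixed $\delta$, the $L^2$ bound in (ii) has the minimax order for every $s$. The $L^\infty$ bound has the minimax order when $s\le L^a$ for a fixed $a<1/2$, and is within a factor $\sqrt{\log(eL)}$ of it otherwise.

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Proposition \ref{p:poly}]
We argue by induction on the number of non-constant terms of a polynomial $f$ with $f(0)=1$ and no zeros in the closed disc. The case $f=1$ is trivial. Otherwise write $f(z)=\prod_{i=1}^k(1-w_iz)$ with $0<|w_i|<1$, and set
\[
f_1(z)=f(z)-\frac{zf'(z)}k=f(z)\cdot\frac1k\sum_{i=1}^k\frac1{1-w_iz}.
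\]
Then $f_1(0)=1$, and $f_1$ has exactly one term fewer than $f$. For $|z|\le1$, each $(1-w_iz)^{-1}$ has real part at least $(1+|z|)^{-1}$ and modulus at most $(1-|z|)^{-1}$. So $f_1$ has no zeros in the closed disc, and $(1-|z|)|f_1|\le|f|\le(1+|z|)|f_1|$. This completes the induction.

By Parseval's identity, $v_\ell\le\mu_{\max;\ell}\le4^q$ and $\sum_i\psi_{\ell;i}^2\le1/\mu_{\min;\ell}$. The same identity on the circle of radius $r=1-1/N$ gives $\sum_{i<N}\psi_{\ell;i}^2\le r^{-2(N-1)}(1-r)^{-2q}\le e^2N^{2q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lin}]
We drop the indices $\ell,m$, except in $v_\ell$. The statistics \eqref{eq:y} are scale invariant, so we may work with $X_t=a_{\ell,m}(t)/\sqrt{C_{\ell;Z}}$. The symbol $\sum^*$ denotes summation over $m$ and over $p<t\le n$. Put $\gamma_0=1$, $\gamma_i=-\phi_i$, and
\[
\mu=\|\gamma\|_1\in[1,\sqrt{2dv_\ell}\,],\qquad\Delta=\frac{D+\eta}\nu,\qquad g=C\sqrt{\frac{\log(ep)+\eta}\nu}\le C\sqrt\Delta .
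\]
Since $d\le D$, we have $d^2\Delta\le2/C_0+c_0$, which is as small as we wish. In particular, we may assume $g\le1/(4d)$.

\smallskip\noindent\emph{Step 1: the innovations.}
For $1\le i<j\le p$ let $f^{ij}_t=\varepsilon_{t+i-j}\mathbf 1\{2p<t+i\le n\}$. With probability at least $1-e^{-\eta}$,
\begin{equation}\label{eq:white}
|G_{ij}-\delta_{ij}|\le g\quad(0\le i,j\le p),\qquad\Big|\frac1\nu\sums f^{ij}_tf^{kj}_t-\delta_{ik}\Big|\le g\quad(1\le i,k<j\le p).
\end{equation}
Indeed, these are at most $2(p+1)^3$ centred quadratic forms with $\|Q\|_F\le\nu^{-1/2}$ and $\|Q\|_\op\le\nu^{-1}$, and \eqref{eq:chaos} applies.

\smallskip\noindent\emph{Step 2: a filtering identity.}
Let $\mathbf X_t=(X_{t-1},\dots,X_{t-p})'$. For $h\in\R^p$ with at most $2d$ non-zero entries, put $u_t=h'\mathbf X_t$ and $\|u\|^2=\sum^*u_t^2$. Linear filters commute, so
\begin{equation}\label{eq:identity}
\sum_{i=0}^p\gamma_iu_{t-i}=\sum_{k=1}^ph_k\varepsilon_{t-k}.
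\end{equation}
Square this identity and sum over $m$ and $2p<t\le n$. The left side gives at most $\mu^2\|u\|^2$. By \eqref{eq:white}, the right side gives at least $\nu(\|h\|_2^2-g\|h\|_1^2)\ge\nu\|h\|_2^2/2$. Hence
\begin{equation}\label{eq:RE}
\nu\|h\|_2^2\le2\mu^2\|u\|^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: martingale terms.}
Define $U_{ij}=\nu^{-1}\sum_m\sum_{t=2p+1}^nu_{t-i}\varepsilon_{t-j}$. We show that, outside a further event of probability $3e^{-\eta}$, for all $h$ as in Step 2,
\begin{equation}\label{eq:mart}
\Big|\sums u_t\varepsilon_t\Big|+\nu\max_{i\ge j}|U_{ij}|\le C\sqrt{D+\eta}\,\|u\| .
\end{equation}

Write $\mathbf X_t=H_t+W_t$, where $H_t$ is the conditional mean given the process up to time $p$. Each entry of $W_t$ is a linear form in the innovations with variance at most $\Psi=\sum_{i<N}\psi_i^2$. So $\sum^*\|W_t\|_2^2$ is a non-negative quadratic form with mean at most $2p\nu\Psi$. By \eqref{eq:chaos}, with probability at least $1-2e^{-\eta}$ it is at most $K\nu$, where $K=10p\Psi\eta$. Let
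\[
V=\sums\mathbf X_t\mathbf X_t',\qquad V_H=\sums H_tH_t',\qquad V_0=\mu^{-2}(\nu I+V_H/K).
\]
On this event $V\preceq2V_H+2K\nu I$ and $V_H\preceq2V+2K\nu I$. Therefore
\[
V\preceq2K\mu^2V_0\preceq40p^2\kappa\eta\,V_0,\qquad V_0\preceq3\nu\mu^{-2}I+V .
\]
The second relation and \eqref{eq:RE} give $h'(V_0+V)h\le8\|u\|^2$.

Each of the at most $(p+1)^2$ sums in \eqref{eq:mart} has the form $h'S$, where $S$ is a sum of terms $\varepsilon_t\mathbf X_{t-k}$ with $k\ge0$ and $t>p$. When the pairs $(t,m)$ are ordered lexicographically, the vectors $\mathbf X_{t-k}$ are predictable, and their Gram matrix is dominated by $V$. Condition on the process up to time $p$, which fixes $V_0$. Apply \eqref{eq:self} to each sum, restricted to each of the at most $p^{2d}$ sets of $\min\{2d,p\}$ coordinates. By a union bound and the Cauchy--Schwarz inequality, outside an event of probability $e^{-\eta}$,
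\[
|h'S|^2\le8\|u\|^2\big\{2d\log(1+40p^2\kappa\eta)+CD+2\eta\big\}.
\]
Since $d\log\eta\le d\log d+\eta$, this proves \eqref{eq:mart}.

\smallskip\noindent\emph{Step 4: the correction.}
Take $h=\widetilde\bphi-\bphi$, so that the residuals are $e_t=\varepsilon_t-u_t$. Optimality of $\widetilde\bphi$ gives $\|u\|^2\le2\sum^*u_t\varepsilon_t$. With \eqref{eq:RE} and \eqref{eq:mart}, we obtain
\[
\|u\|^2\le C\nu\Delta,\qquad\|h\|_2\le C\mu\sqrt\Delta,\qquad\|h\|_1\le C\mu\sqrt{d\Delta},\qquad\max_{i\ge j}|U_{ij}|\le C\Delta .
\]
In particular $|\widehat\sigma-\sigma|\le\|h\|_2/\sqrt\nu\le C\sigma\sqrt{d\Delta}\le\sigma/2$. Expanding the residuals,
\[
R_{ij}=G_{ij}-U_{ij}+O(\Delta)\quad(i<j),\qquad R_{00}=1+O(\sqrt\Delta).
\]
Let $\varrho=\mu(\Delta+g\sqrt{d\Delta})$. Multiplying \eqref{eq:identity} by $\varepsilon_{t-j}$ and summing gives $\sum_{i=0}^p\gamma_iU_{ij}=\sum_kh_kG_{kj}$. The terms with $i\ge j$ total $O(\mu\Delta)$, and the right side is $h_j+O(g\|h\|_1)$. Thus $\sum_{i<j}\gamma_iU_{ij}=h_j+O(\varrho)$, and
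\[
\sum_{i=0}^{j-1}\gamma_iR_{ij}=\xi_j-h_j+O(\varrho).
\]
The numerator in \eqref{eq:y} equals this sum minus $\sum_{i=1}^{j-1}h_iR_{ij}$. For $1\le i<j$ we have $U_{ij}=\nu^{-1}\sum^*u_tf_t^{ij}$, and \eqref{eq:white} gives $\sum^*(\sum_{i<j}h_if_t^{ij})^2\le2\nu\|h\|_2^2$. Hence
\[
\Big|\sum_{i=1}^{j-1}h_iR_{ij}\Big|\le\|h\|_1(g+C\Delta)+\sqrt{2/\nu}\,\|h\|_2\|u\|\le C\varrho .
\]
Since $|\xi_j-h_j|\le C\mu\sqrt\Delta$, division by $R_{00}$ adds another error $O(\varrho)$. The term $h_j$ now cancels in \eqref{eq:y}, leaving $y_j=\phi_j+\xi_j+O(\varrho)$. Finally,
\[
\varrho^2\le C\sigma^2\,\frac{d(D+\eta)(D+d\eta)}\nu\le C\sigma^2\,\frac{3dD^2\eta+d^2\eta^2}\nu ,
\]
and $dD^2\le N$ gives \eqref{eq:rem}. For $\eta\le c_0\nu/d^2$, the right side of \eqref{eq:rem} is at most $C\sigma\sqrt\eta$. Together with \eqref{eq:chaos} and \eqref{eq:xi}, this gives \eqref{eq:subg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:thr}]
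Write $i'=\lceil i/2\rceil$. We use $|\zeta|_{(i)}\le\lambda_i$ and the elementary inequality $|f+g|_{(i)}\le|f|_{(i')}+|g|_{(i')}$. Let $J$ be the set of positions of the $\hat\imath$ largest moduli of $y$.

Outside $J$ we have $\theta^{\rm lasso}=0$, and the $i$-th largest modulus of $y$ there is less than $3\lambda_{\hat\imath+i}\le3\lambda_i$. So the $i$-th largest modulus of $\theta$ there is at most $4\lambda_{i'}\le8\lambda_i$. It is also at most $|\theta|_{(i)}$. This bounds the error outside $J$.

Suppose $\hat\imath\ge1$. On $J$ the error is at most $|\zeta|+3\lambda_{\hat\imath}$ coordinatewise, so it contributes at most $C\hat\imath\lambda_{\hat\imath}^r$. On the other hand,
\[
3\lambda_{\hat\imath}\le|y|_{(\hat\imath)}\le|\theta|_{(\hat\imath')}+2\lambda_{\hat\imath}.
\]
Hence each of the first $\hat\imath'$ terms of the claimed bound is at least $\lambda_{\hat\imath}^r$.
\end{proof}

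\begin{proof}[Proof of Proposition \ref{p:leg}]
By symmetrisation, conditioning and Jensen's inequality, it suffices to show that $\E\|F\|_\infty\le C\|f\|_2$ for $F(\vartheta)=\sum_{\ell\in B_b}\pm f_\ell P_\ell(\cos\vartheta)$, with deterministic $f$ and independent random signs. The case $b=0$ is trivial. For $b\ge1$, we use $|P_\ell(\cos\vartheta)|^2\le\min\{1,(\ell|\sin\vartheta|)^{-1}\}$ \cite[Theorem 7.3.3]{Sze75}, which gives
\[
\E F(\vartheta)^4\le3\Big(\sum_\ell f_\ell^2P_\ell(\cos\vartheta)^2\Big)^2\le C\|f\|_2^4\min\{1,(2^b|\sin\vartheta|)^{-2}\}.
\]
The integral of the last minimum over a period is at most $C2^{-b}$. By \eqref{eq:bern}, $\|F\|_\infty^4\le C2^b\int_0^{2\pi}F^4$. So $\E\|F\|_\infty^4\le C\|f\|_2^4$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:oracle} and \ref{th:short}]
Let $\varsigma_b=\max_{\ell\in B_b}\sigma_\ell$, so that $\varsigma_b^2\le2v/(N2^b)$. Let $\eta_b=C_1\log(e2^bp/\delta)$ with $C_1$ large. If $C_0$ is large enough, then $\eta_b\le c_0N/(2d^2)$ for every block. Given $j$ and $b$, write $\theta=(\phi_{\ell;j})_{\ell\in B_b}$, $\xi=(\xi_{\ell;j})_{\ell\in B_b}$ and $\zeta=y-\theta$. We need three events, each holding for all $j,b$ with probability at least $1-\delta/3$.

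(a) By Proposition \ref{p:lin} with $\eta=\eta_b$ and a union bound, for all $\ell\in B_b$,
\[
|\widehat\sigma_\ell-\sigma_\ell|\le\sigma_\ell/2,\qquad|\zeta_\ell|\le C\sigma_\ell\sqrt{\eta_b},\qquad|\zeta_\ell-\xi_\ell|\le C\sigma_\ell\sqrt{\eta_b/(2\ell+1)}.
\]

(b) The variables $w_\ell=\min\{|\zeta_\ell|/\sigma_\ell,C\sqrt{\eta_b}\}$, with $C$ as in \eqref{eq:subg}, are independent. By \eqref{eq:subg}, $\E\exp(w_\ell^2/C_2)\le e$ for an absolute $C_2$. So, for a set $J\subset B_b$ of size $i$,
\[
\Prob\Big(\sum_{\ell\in J}w_\ell^2>C_2\Big\{i+4i\log\frac{e2^b}i+\log\frac{3p}\delta\Big\}\Big)\le\frac\delta{3p}\Big(\frac i{e2^b}\Big)^{4i}.
\]
There are at most $(e2^b/i)^i$ such sets, and $(i/(e2^b))^{3i}\le(e2^b)^{-3}$. The sum over $J,i,j,b$ is therefore at most $\delta/3$. Together with (a), and for $A$ large, this gives $\sum_{k\le i}|\zeta|_{(k)}^2\le i\lambda_{b,i}^2$ for all $i$.

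(c) For fixed $z$, \eqref{eq:xi} shows that $\K_b\xi(z)$ is a centred quadratic form with $\|Q\|_F\le C2^{3b/2}\varsigma_b$ and $\|Q\|_\op\le C2^b\varsigma_b\sqrt{d/N}$. Apply \eqref{eq:chaos} with $\eta=\eta_b$ on a grid of $C2^b$ values of $\vartheta$, and use \eqref{eq:bern}. This gives $\|\K_b\xi\|_{L^\infty}\le C2^{3b/2}\varsigma_b\sqrt{\eta_b}$. By (a), $\K_b(\zeta-\xi)$ obeys the same bound. For $A$ large, we conclude that $\|\K_b\zeta\|_{L^\infty}\le\Lambda_b/2$.

We now work on these events. By (c), $\theta$ belongs to the convex set of Step 3. Hence
\[
\|\widehat\theta_{j,b}-\theta\|_2\le\|\theta^{\rm lasso}-\theta\|_2,\qquad\|\K_b(\widehat\theta_{j,b}-\theta)\|_{L^\infty}\le\tfrac32\Lambda_b .
\]
If the projection moves $\theta^{\rm lasso}$, then $\|\K_b(\theta^{\rm lasso}-\theta)\|_{L^\infty}>\Lambda_b/2$. In either case, by \eqref{eq:K},
\begin{equation}\label{eq:proj}
\|\K_b(\widehat\theta_{j,b}-\theta)\|_{L^\infty}\le3\min\{\Lambda_b,\,2^b\|\theta^{\rm lasso}-\theta\|_1\}.
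\end{equation}
Let $s_b=|S\cap B_b|$. Since $\lambda_{b,\lceil i/2\rceil}^2\le2\lambda_{b,i}^2$, Proposition \ref{p:thr} applies and yields
\begin{equation}\label{eq:block}
\|\theta^{\rm lasso}-\theta\|_r^r\le C\sum_{\ell\in B_b\setminus S}|\theta_\ell|^r+C\sum_{i\le s_b}\lambda_{b,i}^r,\qquad r=1,2 .
\end{equation}
The blocks with $s_b>0$ satisfy $2^b\le L_S$, and their values of $2^b$ sum to at most $2L_S$. For these blocks,
\[
2^b\sum_{i\le s_b}\lambda_{b,i}^2\le\frac{Cv}N\Big\{s_b\log\frac{e2^b}{s_b}+\log(es_b)\log\frac p\delta\Big\}.
\]
By Jensen's inequality, the terms $s_b\log(e2^b/s_b)$ sum to at most $|S|\log(2eL_S/|S|)$. The terms $\log(es_b)$ sum to at most $C\min\{|S|,\log^2(eL_S)\}$. With \eqref{eq:K}, this proves \eqref{eq:o2}.

By \eqref{eq:proj} and \eqref{eq:block}, the $L^\infty$ error of block $b$ is at most
\[
C\sum_{\ell\in B_b\setminus S}(2\ell+1)|\theta_\ell|+C\sqrt{\frac{v\log(e2^bp/\delta)}N}\,\min\{2^b,2^{b/2}s_b\}.
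\]
Summing over $b$ proves \eqref{eq:oinf}.

For Theorem \ref{th:short}, use Remark \ref{r:N} and take $S=\{\ell<L:\phi_{\ell;j}\ne0\}$ for each $j$. Combine the lags by summation in $L^2$ and by Minkowski's inequality in $L^\infty$, and add the truncation error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimax}: upper bounds]
In this proof the constants depend on $p$, and $d=p$. By Proposition \ref{p:poly}, Condition \ref{c:N} holds for $N\ge N_0(p)$, and $|\phi_{\ell;j}|\le2^p$. Also $\sigma_\ell\asymp N_\ell^{-1/2}$, where $N_\ell=N(2\ell+1)$.

Fix $j$. Let $\bar y_\ell$ be $y_{\ell;j}$ clipped to $[-2^{p+1},2^{p+1}]$, and put $\zeta_\ell=\bar y_\ell-\phi_{\ell;j}$ and $r_\ell=\zeta_\ell-\xi_{\ell;j}$. We claim that
\begin{equation}\label{eq:mom}
\Prob(|\zeta_\ell|>\tau N_\ell^{-1/2})\le Ce^{-c\tau^2}\quad(\tau\ge0),\qquad\E r_\ell^2\le\frac C{N(2\ell+1)^2}.
\end{equation}
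The first bound follows from \eqref{eq:subg} when $\tau^2\le cN_\ell$. It extends to all $\tau$, with a smaller $c$, because $|\zeta_\ell|\le3\cdot2^p$. For the second, let $1\le\eta\le cN_\ell$ with $c$ small. Outside an event of probability $Ce^{-\eta}$, no clipping occurs, by \eqref{eq:subg}, and $|r_\ell|\le C\eta/(\sqrt N(2\ell+1))$, by \eqref{eq:rem}. Integrate this tail bound. Since $\E r_\ell^4\le C$, the remaining range contributes at most $Ce^{-cN_\ell}\le CN_\ell^{-2}$. This proves \eqref{eq:mom}.

Given $L$ and $\tau\ge0$, let $\lambda_\ell=\tau N_\ell^{-1/2}$ and
\[
\widetilde k_j=\sum_{\ell<L}\st_{\lambda_\ell}(\bar y_\ell)\frac{2\ell+1}{4\pi}P_\ell,\qquad g_\ell=\st_{\lambda_\ell}(\zeta_\ell).
\]
The $g_\ell$ are independent. The map $u\mapsto u-\st_\lambda(u)$ is $1$-Lipschitz and bounded by $\lambda$. With \eqref{eq:mom}, this gives
\begin{equation}\label{eq:g}
|\st_{\lambda_\ell}(\bar y_\ell)-\phi_{\ell;j}-g_\ell|\le\min\{|\phi_{\ell;j}|,2\lambda_\ell\},\qquad\E g_\ell^2\le Ce^{-c\tau^2}/N_\ell .
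\end{equation}
We also have
\begin{equation}\label{eq:bias}
|\E g_\ell|\le Ce^{-c\tau^2}\Big(\frac1{\sqrt N(2\ell+1)}+\mathbf 1\{\tau>0\}\frac{\|\bphi_\ell\|_2}{\sqrt{N_\ell}}\Big).
\end{equation}
If $\tau=0$, this follows from $\E g_\ell=\E r_\ell$. If $\lambda_\ell>3\cdot2^p$, then $g_\ell=0$. In the remaining case we compare $\zeta_\ell$ with $G_{\ell;0j}$. The latter is symmetric, since it changes sign when the innovations with $\lfloor t/j\rfloor$ odd change sign. Thus $\E\st_{\lambda_\ell}(G_{\ell;0j})=0$, and
\[
|\E g_\ell|\le\big(\E(\zeta_\ell-G_{\ell;0j})^2\big)^{1/2}\,\Prob\big(\max\{|\zeta_\ell|,|G_{\ell;0j}|\}>\lambda_\ell\big)^{1/2}.
\]
Now \eqref{eq:bias} follows from \eqref{eq:chaos}, \eqref{eq:mom} and $\E(\xi_{\ell;j}-G_{\ell;0j})^2\le\|\bphi_\ell\|_2^2/\nu_\ell$.

Proposition \ref{p:leg}, applied block by block, gives
\[
\E\Big\|\sum_{\ell<L}(g_\ell-\E g_\ell)\frac{2\ell+1}{4\pi}P_\ell\Big\|_{L^\infty}\le\frac{CLe^{-c\tau^2}}{\sqrt N}.
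\]
We combine this with \eqref{eq:g} and \eqref{eq:bias}. For $\tau=0$ and any process,
\begin{equation}\label{eq:dense}
\E\|\widetilde k_j-k_{j,L}\|_{L^2}^2\le CL/N,\qquad\E\|\widetilde k_j-k_{j,L}\|_{L^\infty}\le CL/\sqrt N .
\end{equation}
For any $\tau$ and any process in $\Theta_0(s,L)$,
\[
\E\|\widetilde k_j-k_j\|_{L^2}^2\le C\,\frac{s\tau^2+Le^{-c\tau^2}}N,\qquad
\E\|\widetilde k_j-k_j\|_{L^\infty}\le C\,\frac{s(1+\tau)\sqrt L+Le^{-c\tau^2}}{\sqrt N}.
\]
For the sparse $L^2$ rate, take $c\tau^2=\log(eL/s)$. For the sparse $L^\infty$ rate, take $c\tau^2=\log(1+L/s^2)$ if $s<\sqrt L$. If $s\ge\sqrt L$, use \eqref{eq:dense} and $\log(1+L/s^2)\ge L/(2s^2)$.

On $\Theta_\beta(M)$ the truncation errors are $O(L^{2-2\beta})$ and $O(L^{2-\beta})$. Use \eqref{eq:dense} with $L\asymp N^{1/(2\beta-1)}$ and $L\asymp N^{1/(2\beta-2)}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimax}: lower bounds]
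We use Le Cam's method with sparse mixtures, as is done for Gaussian sequences in \cite{Bar02,CCT17}. Fix any noise spectrum and divide it out. Let $\Prob_0$ correspond to $\bk=0$. Only $k_1$ will be perturbed.

A stationary AR(1) path of length $n$, with coefficient $\phi$ and unit noise, has precision matrix $I+E$. The matrix $E$ is tridiagonal, with off-diagonal entries $-\phi$ and diagonal $(0,\phi^2,\dots,\phi^2,0)$. If $|\phi|\le1/10$, its eigenvalues satisfy $|e_i|\le1/4$ and $\sum_ie_i^2\le3n\phi^2$. The likelihood ratio of the path therefore has second moment
\[
\frac{\det(I+E)}{\det(I+2E)^{1/2}}=\prod_i\Big(1+\frac{e_i^2}{1+2e_i}\Big)^{1/2}\le e^{3n\phi^2}
\]
under $\Prob_0$. Call $\ell$ \emph{active} if $\phi_{\ell;1}=\rho/\sqrt{n(2\ell+1)}$. When this value is at most $1/10$, the likelihood ratio of an active multipole has second moment at most $e^{3\rho^2}$.

Let $s'=\min\{s,\lceil L/2\rceil\}\asymp s$ and $K=\lfloor\lceil L/2\rceil/s'\rfloor\asymp L/s$. Form $s'$ disjoint groups of $K$ multipoles in the range $\lfloor L/2\rfloor\le\ell<L$, where $2\ell+1\ge L$. Call a group \emph{occupied} if one of its multipoles, chosen uniformly, is active. For $0<u\le1/4$ set
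\[
3\rho^2=\log(1+Ku).
\]
The active coefficients are then at most $\sqrt{Ku/(3nL)}$, which is less than $1/10$ for $n\ge9$. By independence of the multipoles, the likelihood ratio of an occupied group has second moment at most $1+(e^{3\rho^2}-1)/K=1+u$.

\emph{The $L^2$ loss.} Take $u=1/4$, and let the groups be occupied independently with probability $1/2$. The loss dominates the sum of the losses on the groups, and the data of each group are independent of all other data. For one group, the empty and occupied laws are at total variation distance at most $1/4$. The corresponding kernels are at squared distance $\rho^2/(8\pi^2n)$. The two-hypothesis argument \cite[Chapter 2]{Tsy09} gives Bayes risk at least $c\rho^2/n$ for each group. The total is at least $cs\log(eL/s)/n$.

\emph{The $L^\infty$ loss.} Take $u=1/(4s')$, and let $\Prob_1$ be the mixture in which all groups are independently occupied. Its likelihood ratio has second moment at most $e^{1/4}$, so its total variation distance from $\Prob_0$ is less than $1/3$. We have $k_1(1)=0$ under $\Prob_0$, whereas under $\Prob_1$
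\begin{equation}\label{eq:sep}
k_1(1)\ge\frac{s'\rho}{4\pi}\sqrt{\frac Ln}.
\end{equation}
Since $\rho^2\asymp\log(1+L/s^2)$, the same argument gives the claimed bound.

\emph{Smooth classes.} Take $s=L$, so that $K=1$ and the active coefficients are at most $\sqrt{u/(nL)}$. The first construction lies in $\Theta_\beta(M)$ for $L=\lfloor(M^2n)^{1/(2\beta-1)}\rfloor$, and gives the lower bound $cL/n$. In the second construction $u\le1/L$. It lies in $\Theta_\beta(M)$ for $L=\lfloor(M^2n)^{1/(2\beta-2)}\rfloor$, and gives $cL/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
For (ii), apply Theorem \ref{th:oracle} with $S$ the support of $(\phi_{\ell;j})_\ell$. For the upper bounds in (i), take $S=\{0,\dots,L_S-1\}$, with $L_S\asymp N^{1/(2\beta-1)}$ in \eqref{eq:o2} and $L_S\asymp(N/\log N)^{1/(2\beta-2)}$ in \eqref{eq:oinf}. The additional term $O(\log^3N/N)$ in \eqref{eq:o2} is of lower order.

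For the last claim of (i), use the mixture $\Prob_1$ of the preceding proof with
\[
w=\log(N/4),\qquad s=L=\lfloor(M^2n/(2w))^{1/(2\beta-2)}\rfloor,\qquad u=w/s' .
\]
For large $N$ we have $u\le2w/L\le1/4$, and the mixture is supported on $\Theta_\beta(M)$. Its likelihood ratio has second moment at most $e^w=N/4$. Denote the right side of \eqref{eq:sep} by $2\epsilon$, so that $\epsilon\asymp L\sqrt{w/n}\asymp(\log N/N)^{(\beta-2)/(2\beta-2)}$.

Suppose that an estimator satisfies $\Prob_0(|\widetilde k_1(1)|\ge\epsilon)\le1/N$. By the Cauchy--Schwarz inequality, the same event has $\Prob_1$-probability at most $1/2$. So, for some process in the class, the error exceeds $\epsilon$ with probability at least $1/2$.
\end{proof}

\end{document}
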